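\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eu}{\theta_{\mathrm{Eu}}}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Freeness is not combinatorial]{Freeness of plane curves with ordinary triple and quadruple points is not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Terao's conjecture does not extend from line arrangements to the plane curves that are locally analytically isomorphic to line arrangements. We give a connected equisingular family of curves of degree $9$, with only ordinary triple and quadruple points, in which exactly one member is not free. For ordinary points of multiplicity at most $4$, this degree is the smallest possible. We also give a free and a non-free conic-line arrangement with the same combinatorics and only quasi-homogeneous singularities, answering a question of Schenck and Toh\u{a}neanu. Finally, we construct a Zariski pair in which freeness is decided by a $2$-torsion class on a cubic component.
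\end{abstract}

\maketitle

\section*{Introduction}

A reduced curve in the complex projective plane is \emph{free} if its module of logarithmic derivations is free \cite{saito}. Terao's conjecture predicts that the freeness of a line arrangement depends only on its combinatorics; see \cite{dimca-survey} for a survey. Several neighboring properties are known not to be combinatorial. Ziegler \cite{ziegler} showed this for the minimal degree of a logarithmic derivation, and Anghel, Anghel and Stan \cite{aas} recently showed it for the generic splitting type of the logarithmic bundle. None of their arrangements is free, and the conjecture remains open.

To understand which property of lines could make the conjecture true, one can ask the same question for other curves. Schenck and Toh\u{a}neanu \cite{st} found that it fails for arrangements of lines and smooth conics, even with ordinary singularities. The reason is local: their examples have singular points that are not quasi-homogeneous, and the two curves of a pair have different Tjurina numbers. This cannot happen for lines, and they asked for examples in which all singularities are quasi-homogeneous.

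Much of the later work concerns ordinary quasi-homogeneous singularities, which are exactly the singularities of line arrangements (cf.\ \cite{cp,pokora-conic}). In this class, the numbers of components and of singular points of each type do not determine freeness. This was shown by Marchesi and Vall\`es \cite{mv} for lines and by Pokora \cite{pokora} for conic-line arrangements. For the full combinatorics, conic-line arrangements with different modules of derivations are given in \cite{bt}. If cusps of high multiplicity are allowed, there are easy quasi-homogeneous examples in which freeness changes, such as the quintics $y^4z+x^5=0$ and $y^4z+x^5+x^2y^3=0$ (cf.\ \cite{simis,ds}). Such curves have little in common with arrangements.

In this paper we show that the full combinatorics, and even the embedded topology, does not determine freeness in either of two natural classes containing the line arrangements. The first is the class of curves with ordinary quasi-homogeneous singularities. The second is the class of conic-line arrangements with quasi-homogeneous singularities, for which the question of \cite{st} was posed. In our examples the Tjurina numbers are fixed by the combinatorics, and the reason for the failure is global. The components of the curve lie in members of a pencil, and this pencil acquires an extra double line when three singular points become collinear. In a third example the collinearity is the vanishing of a torsion class in the Picard group of a smooth component, and the criterion of Artal Bartolo, Bannai, Shirane and Tokunaga \cite{abst} shows that the free and the non-free curve form a Zariski pair.

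Our curves with ordinary singularities have one nodal component, and our conic-line arrangements have tangencies. Thus the intersection of the two classes, which contains Terao's conjecture itself, is not settled here.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:settings} collects the facts on singularities and derivations that we use. In Section~\ref{sec:pencils} we give a criterion for freeness and apply it to pencils. The three families are constructed in Section~\ref{sec:families}. In Section~\ref{sec:small} we prove that the first family is optimal in degree and in multiplicity.

\section{Main results}\label{sec:main}

Let $\Lambda:=\CC\setminus\{0,1,3\pm2\sqrt2\}$. For $\mu\in\Lambda$ put
\[
q(x):=(x-z)(x-\mu z),\qquad q(y):=(y-z)(y-\mu z),
\]
and consider the following union of five lines and a quartic:
\[
\mcC_\mu:\quad (x-y)\,q(x)\,q(y)\,\bigl(y^2q(x)+x^2q(y)\bigr)=0 .
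\]

\begin{thm}\label{thm:ordinary}
The curves $\mcC_\mu$ $(\mu\in\Lambda)$ have the same combinatorics. Their singular points are four ordinary quadruple points and three ordinary triple points. If $\mu\ne-1$, then $\mcC_\mu$ is free with exponents $(4,4)$. The curve $\mcC_{-1}$ is not free.
\end{thm}

The value $\mu=-1$ is the only one for which the three triple points are collinear. Neither the multiplicity $4$ nor the degree $9$ can be lowered.

\begin{thm}\label{thm:small}
Let $\mcC$ be a free curve of degree $d$ whose singular points are ordinary of multiplicity at most $4$. Assume that $d\le 8$, or that $\mcC$ has no quadruple point. Then every curve with the same combinatorics as $\mcC$ is free.
\end{thm}

We turn to conic-line arrangements. By a \emph{circle} we mean a smooth conic through the two points $(1:\pm\sqrt{-1}:0)$. A singular point is of type $J_{10}$ if it consists of three smooth branches, any two of which have intersection number $2$.

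\begin{thm}\label{thm:circles}
Let $K_1,K_2,K_3$ be three circles that are pairwise tangent at three distinct affine points $P_1,P_2,P_3$. Let $\mcC$ be the union of the circles and of their tangent lines at these points. The combinatorics of $\mcC$ does not depend on the circles, and all singular points of $\mcC$ are quasi-homogeneous. The arrangement $\mcC$ is free if and only if $P_1,P_2,P_3$ are not collinear.
\end{thm}

\begin{cor}\label{cor:top}
The embedded topology does not determine freeness, either among curves with ordinary quasi-homogeneous singularities or among conic-line arrangements with quasi-homogeneous singularities.
\end{cor}

The non-free curves above are limits of free ones. In our last family the two kinds of curves are topologically different.

\begin{thm}\label{thm:torsion}
There is a combinatorial type of curves of degree $10$, consisting of a smooth cubic $E$, two smooth conics and three lines, with only quasi-homogeneous singularities, for which the following holds. For a curve $\mcC$ of this type, let $R$ be the reduced divisor of singular points of $\mcC$ on $E$, and let $H$ be a line section of $E$. Then:
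\begin{enumerate}
\item the class $\ft(\mcC):=R-2H$ lies in $\pic^0(E)[2]$;
\item $\mcC$ is free if and only if $\ft(\mcC)\neq0$;
\item both cases occur, and a free and a non-free curve of this type form a Zariski pair.
\end{enumerate}
\end{thm}

\section{Settings}\label{sec:settings}

All curves are reduced, except possibly members of pencils. We often use the same letter for a curve and for its equation.

\subsection{Combinatorics and singularities}\label{subsec:sing}

Two curves have the \emph{same combinatorics} if there are bijections between their irreducible components, their singular points and the local branches at these points, preserving degrees, local topological types and incidences. They form a \emph{Zariski pair} if, in addition, no homeomorphism of $\PP^2$ maps one onto the other. In a connected equisingular family the embedded topology is constant. We refer to \cite{act} for these notions.

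An ordinary point of multiplicity $m\le4$ is semi-quasi-homogeneous of degree $m$ for the weights $(1,1)$. A point of type $J_{10}$ is semi-quasi-homogeneous of degree $6$ for the weights $(1,2)$. The Milnor algebras of the principal parts vanish in degrees greater than $2m-4\le m$ and $6$, respectively. By Arnold's normal form theorem \cite[\S12]{agv}, these singularities are isomorphic to their principal parts. Hence they are always quasi-homogeneous, and their Tjurina numbers are $(m-1)^2$ and $10$. We write $\tau(\mcC)$ for the sum of the Tjurina numbers of $\mcC$.

\subsection{Logarithmic derivations}\label{subsec:der}

Let $S:=\CC[x,y,z]$, and let $\eu$ be the Euler derivation. Derivations of $S$ are taken homogeneous and are graded by the degree of their coefficients. A derivation $\theta$ is \emph{tangent} to the curve $\mcC:f=0$ if $\theta(f)\in(f)$. This holds if and only if $\theta$ is tangent to each component. The tangent derivations form a module $S\eu\oplus D_0(f)$, where $D_0(f)$ consists of those with $\theta(f)=0$.

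\begin{defin}
The curve $\mcC$ is \emph{free with exponents} $(d_1,d_2)$ if $D_0(f)\cong S(-d_1)\oplus S(-d_2)$. We denote by $\mdr(\mcC)$ the least degree of a derivation that is tangent to $\mcC$ and does not lie in $S\eu$.
\end{defin}

For $\theta=a\partial_x+b\partial_y+c\partial_z$ of degree $r$ put
\[
\widehat\theta:=(yc-zb,\ za-xc,\ xb-ya).
\]
Then $\widehat\theta=0$ if and only if $\theta\in S\eu$. The derivation $\theta$ defines a section of $T_{\PP^2}(r-1)$, whose zero scheme is given by $\widehat\theta$. We call $\theta$ \emph{primitive} if the entries of $\widehat\theta$ have no common factor. In that case the zero scheme has length $r^2+r+1$.

If $\widehat\theta\neq0$ and $g$ is the greatest common divisor of its entries, then the exactness of the Koszul complex of $x,y,z$ gives
\begin{equation}\label{eq:factor}
\theta\equiv g\,\theta'\pmod{S\eu},\qquad \theta'\text{ primitive}.
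\end{equation}
If $\theta$ is tangent to $\mcC$, then $\theta'$ is tangent to every component of $\mcC$ that does not divide $g$.

Put
\[
\tau(d,r):=(d-1)^2-r(d-1-r)=\tfrac34(d-1)^2+\tfrac14(d-1-2r)^2 .
\]

\begin{thm}[du Plessis--Wall \cite{dpw}; see also {\cite[\S2]{dimca-survey}}]\label{thm:dpw}
Let $\mcC$ be a curve of degree $d$, and let $s=\mdr(\mcC)$. Then $\tau(\mcC)\le\tau(d,s)$. Equality holds if and only if $\mcC$ is free, and then the exponents are $(s,d-1-s)$. If $2s\ge d$, then $\tau(\mcC)\le\tau(d,s)-\binom{2s+2-d}{2}$.
\end{thm}

\begin{thm}[Dimca--Sernesi {\cite[Theorem~2.1]{dser}}]\label{thm:dser}
Let $m\geq2$. If all singular points of a curve $\mcC$ of degree $d$ are ordinary, quasi-homogeneous and of multiplicity at most $m$, then $\mdr(\mcC)\ge 2d/m-2$.
\end{thm}

\section{Pencils and a criterion for freeness}\label{sec:pencils}

The use of the derivation attached to a pencil for proving freeness is due to Vall\`es \cite{valles} and Dimca \cite{dimca-pencils}. The next two statements are standard, and we prove them in the form that we need.

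\begin{prop}\label{prop:criterion}
Let $\mcC:f=0$ be a curve of degree $d$ with $\tau(\mcC)=\tau(d,r)$ for an integer $r$ such that $2r\le d-1$.
\begin{enumerate}
\item We have $\mdr(\mcC)\le r$, with equality if and only if $\mcC$ is free.
\item If a primitive derivation of degree $r$ is tangent to $\mcC$, then $\mcC$ is free with exponents $(r,d-1-r)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $s=\mdr(\mcC)$. If $k:=2s-d+1$ is positive, then Theorem~\ref{thm:dpw} gives
\[
\tau(\mcC)\le\tfrac34(d-1)^2+\tfrac14k^2-\tfrac12k(k+1)<\tau(d,r),
\]
which is impossible. So $2s\le d-1$. In this range $\tau(d,s)$ is strictly decreasing in $s$, and the assertion follows from Theorem~\ref{thm:dpw}.

(2) Let $\theta$ be the given derivation, and let $\eta$ be a derivation of degree $s<r$ tangent to $\mcC$. At a smooth point of the cone $f=0$, the three vectors $\eu,\theta,\eta$ lie in the tangent plane. Hence $f$ divides $\det(\eu,\theta,\eta)$. This determinant has degree $1+r+s<d$, so it is zero. Therefore $\widehat\eta=g\,\widehat\theta$ for a homogeneous rational function $g$. Since $\theta$ is primitive, $g$ is a polynomial, and since $s<r$ it is zero. Thus $\eta\in S\eu$, and $\mdr(\mcC)=r$.
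\end{proof}

\begin{lem}\label{lem:pencil}
Let $F,G$ be coprime forms of degree $n\geq1$, and let $\theta:=\nabla F\times\nabla G$, regarded as a derivation of degree $2n-2$. Then $\theta\notin S\eu$, and $\theta$ is tangent to every component of every member of the pencil $\langle F,G\rangle$. If all members are reduced, then $\theta$ is primitive. If $h^2$ divides a member, then $\theta/h$ is a derivation outside $S\eu$ that is tangent to the same curves.
\end{lem}

\begin{proof}
Up to a scalar, $\theta$ depends only on the pencil. It annihilates each member, so it is tangent to each irreducible factor of a member. By Euler's formula, $\widehat\theta=n(G\nabla F-F\nabla G)$, which is not zero.

Suppose that an irreducible form $h$ divides $\widehat\theta$. We may assume $h\nmid G$. Then $F/G$ is constant along $h=0$, and after subtracting a multiple of $G$ from $F$ we have $h\mid F$. It follows that $h\mid\nabla F$, that is, $h^2\mid F$. Conversely, if $h^2\mid F$, then $h$ divides $\nabla F$ and hence $\theta$, and $\theta/h$ still annihilates each member.
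\end{proof}

The following consequence will be used for Theorems~\ref{thm:circles} and~\ref{thm:torsion}.

\begin{prop}\label{prop:cubics}
Let $F,G$ be cubics that meet in six points $P_1,P_2,P_3$, $Q_1,Q_2,Q_3$ and are smooth at these points, with $(F\cdot G)_{P_i}=2$ and $(F\cdot G)_{Q_i}=1$. Let $\mcC$ be a curve of degree $d\ge9$ with $\tau(\mcC)=\tau(d,4)$, each component of which lies in a member of $\langle F,G\rangle$. Then $\mcC$ is free if and only if $P_1,P_2,P_3$ are not collinear.
\end{prop}

\begin{proof}
Any two distinct members have the same local intersection numbers as $F$ and $G$. We claim that the pencil has a non-reduced member if and only if the points $P_i$ are collinear. We may take $F$ to be a general member.

Let $M^2N$ be a member, with $M$ and $N$ linear. At a point $P\in M\cap F$ we have
\[
2\le 2\,(M\cdot F)_P\le(M^2N\cdot F)_P\le2 .
\]
So $P$ is one of the $P_i$, and $M$ is transversal to $F$ there. Hence $M$ contains all three points $P_i$.

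Conversely, let $M$ be a line through $P_1,P_2,P_3$. The member through a fourth, general point of $M$ has the form $MW$, with $W$ a conic. Since $(M\cdot F)_{P_i}=1$ and $(MW\cdot F)_{P_i}=2$, the conic $W$ contains the three collinear points $P_i$. So $M$ divides $W$, and the claim is proved.

If the $P_i$ are not collinear, Lemma~\ref{lem:pencil} gives a primitive derivation of degree $4$ tangent to $\mcC$. If they are collinear, it gives $\mdr(\mcC)\le3$. Now apply Proposition~\ref{prop:criterion} with $r=4$.
\end{proof}

\section{Three families of curves}\label{sec:families}

\subsection{Five lines and a trinodal quartic}

The quartic component of $\mcC_\mu$ is
\[
F:=y^2q(x)+x^2q(y)=2x^2y^2-(1+\mu)xyz(x+y)+\mu z^2(x^2+y^2).
\]

\begin{lem}\label{lem:sing}
For $\mu\in\Lambda$ the quartic $F$ is irreducible, and its singular points are three nodes at the coordinate points. The singular points of $\mcC_\mu$ are ordinary, and they are the following:
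\[
\begin{array}{c|l|c|c}
\text{point}&\text{lines through it}&\text{branches of }F&\text{multiplicity}\\ \hline
(0:1:0)&x=z,\ x=\mu z&2&4\\
(1:0:0)&y=z,\ y=\mu z&2&4\\
(1:1:1)&x=z,\ y=z,\ x=y&1&4\\
(\mu:\mu:1)&x=\mu z,\ y=\mu z,\ x=y&1&4\\
(1:\mu:1)&x=z,\ y=\mu z&1&3\\
(\mu:1:1)&x=\mu z,\ y=z&1&3\\
(0:0:1)&x=y&2&3
\end{array}
\]
\end{lem}

\begin{proof}
The quartic meets $xyz=0$ only at the coordinate points. In the coordinates $(X:Y:Z)=(1/x:1/y:1/z)$ it becomes the conic
\[
2Z^2-(1+\mu)Z(X+Y)+\mu(X^2+Y^2)=0,
\]
whose matrix has determinant $-\mu(1-\mu)^2/2\ne0$. Hence $F$ is irreducible, and it is smooth away from the coordinate points. Its tangent cones at $(0:0:1)$, $(0:1:0)$ and $(1:0:0)$ are
\[
\mu(x^2+y^2),\qquad q(x)+x^2,\qquad q(y)+y^2 .
\]
The last two have discriminant $\mu^2-6\mu+1\neq0$. So the three points are nodes.

For $a\in\{1,\mu\}$ we have
\[
F|_{x=az}=a^2z^2q(y),\qquad F|_{y=az}=a^2z^2q(x),\qquad F|_{y=x}=2x^2q(x).
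\]
Thus each of the five lines meets $F$ with multiplicity $2$ at one node and with multiplicity $1$ at two other points. In particular, it is transversal to every branch of $F$ that it meets. These points, and all intersection points of two of the lines, are the ones in the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
By Lemma~\ref{lem:sing} the combinatorics does not depend on $\mu$, and
\[
\tau(\mcC_\mu)=4\cdot9+3\cdot4=48=\tau(9,4).
\]
Put $p(x):=(1+\mu)x-2\mu z$ and $p(y):=(1+\mu)y-2\mu z$, and consider the derivation of degree $4$
\[
\theta:=x\,q(x)\,p(y)\,\partial_x+y\,q(y)\,p(x)\,\partial_y .
\]
It is clearly tangent to $q(x)q(y)=0$. It is tangent to $x=y$ because $\theta(x-y)$ is antisymmetric in $x$ and $y$. Since $x\,\partial_xq(x)-2q(x)=z\,p(x)$, we have
\[
\theta\Bigl(\frac{q(x)}{x^2}\Bigr)=z\,p(x)p(y)\,\frac{q(x)}{x^2},\qquad
\theta\Bigl(\frac{q(y)}{y^2}\Bigr)=z\,p(x)p(y)\,\frac{q(y)}{y^2}.
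\]
Writing $F=x^2y^2\bigl(q(x)/x^2+q(y)/y^2\bigr)$, we obtain
\[
\theta(F)=\bigl(z\,p(x)p(y)+2q(x)p(y)+2q(y)p(x)\bigr)F .
\]
Hence $\theta$ is tangent to $\mcC_\mu$.

Let $\mu\ne-1$. Up to sign, the entries of $\widehat\theta$ are
\[
z\,y\,q(y)p(x),\qquad z\,x\,q(x)p(y),\qquad xy\bigl(q(y)p(x)-q(x)p(y)\bigr).
\]
The root $2\mu/(1+\mu)$ of $p$ differs from $0$, $1$ and $\mu$, so the greatest common divisor of the first two entries is $z$. The third entry restricts on $z=0$ to $(1+\mu)x^2y^2(y-x)\ne0$. So $\theta$ is primitive, and $\mcC_\mu$ is free with exponents $(4,4)$ by Proposition~\ref{prop:criterion}(2).

Let $\mu=-1$. Then $p(x)=p(y)=2z$. As $z=0$ is not a component of $\mcC_{-1}$, the derivation
\[
\frac{\theta}{2z}=x(x^2-z^2)\,\partial_x+y(y^2-z^2)\,\partial_y
\]
is tangent to $\mcC_{-1}$. It has degree $3$ and does not lie in $S\eu$. By Proposition~\ref{prop:criterion}(1), the curve $\mcC_{-1}$ is not free.
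\end{proof}

\begin{rem}
All components of $\mcC_\mu$ lie in members of the pencil generated by $y^2q(x)$ and $x^2q(y)$. For $\mu=-1$ this is the well-known pencil of the reflection arrangement $B_3$ (cf.\ \cite{fy}), which has the third non-reduced member $z^2(x^2-y^2)$.
\end{rem}

\subsection{Three circles and three tangent lines}

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
Write $K_i=x^2+y^2+z\,l_i$ with $l_i$ linear, and let $Q_2,Q_3$ be the two common points of the circles on $z=0$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, let $P_i$ be the point of tangency of $K_j$ and $K_k$, and put $T_i:=l_j-l_k$.

By B\'ezout's theorem, $K_j\cdot K_k=2P_i+Q_2+Q_3$. As $K_j-K_k=zT_i$, we get $T_i\cdot K_j=T_i\cdot K_k=2P_i$. So $T_i$ is the common tangent line at $P_i$. These equalities also show that $P_i$ lies on no component other than $K_j,K_k,T_i$, and that $Q_2,Q_3$ lie on none of the lines. Hence $P_1,P_2,P_3$ are of type $J_{10}$, and $Q_2,Q_3$ are ordinary triple points.

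The lines $T_j$ and $T_k$ are tangent to $K_i$ at different points. So they are distinct, they meet in a point $Q_1\notin K_i$, and they are the only tangents to $K_i$ through $Q_1$. Since $T_1+T_2+T_3=0$, the line $T_i$ also passes through $Q_1$. Thus $Q_1$ is an ordinary triple point, and $T_i$ meets $K_i$ in two nodes of $\mcC$. This accounts for all intersections of components and determines the combinatorics. All singular points are quasi-homogeneous by Subsection~\ref{subsec:sing}, and
\[
\tau(\mcC)=3\cdot10+3\cdot4+6=48=\tau(9,4).
\]

Finally,
\[
T_1K_1+T_2K_2+T_3K_3=0 .
\]
So $\mcC$ is the union of three members of a pencil of cubics. By the description above, $T_1K_1$ and $T_2K_2$ satisfy the hypotheses of Proposition~\ref{prop:cubics}, and the assertion follows.
\end{proof}

\begin{ex}\label{ex:arbelos}
The three circles of an arbelos have collinear points of tangency. For instance, the arrangement
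\[
x(x^2-z^2)(x^2+y^2-z^2)(x^2+y^2-xz)(x^2+y^2+xz)=0
\]
is not free. Three externally tangent circles of radii $1,2,3$ give the free arrangement
\begin{multline*}
(x-z)(y-z)(3x-4y+z)(x^2+y^2-z^2)\\
\cdot(x^2+y^2-6xz+5z^2)(x^2+y^2-8yz+7z^2)=0 ,
\end{multline*}
which has the same combinatorics.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The family $(\mcC_\mu)_{\mu\in\Lambda}$ is connected and equisingular, which gives the first assertion. For the second, identify the real affine plane with $\CC$. Apply the M\"obius transformations $w\mapsto w/(1+\sqrt{-1}\,\kappa w)$, for small real $\kappa$, to the circles of the arbelos in Example~\ref{ex:arbelos}. Adding the tangent lines, we get a connected equisingular family of arrangements as in Theorem~\ref{thm:circles}. For $\kappa\neq0$ the real axis is sent to a circle, so the three points of tangency are not collinear.
\end{proof}

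\subsection{A smooth cubic and a $2$-torsion class}

We consider curves
\[
\mcC=E+T_1+K_1+T_2+K_2+L,
\]
where $E$ is a smooth cubic, $K_1,K_2$ are smooth conics and $T_1,T_2,L$ are lines. We require that $T_i$ is transversal to $K_i$, and that for six distinct points $P_1,P_2,P_3,Q_1,Q_2,Q_3$ of $E$ we have
\begin{equation}\label{eq:type}
\begin{gathered}
L|_E=Q_1+Q_2+Q_3,\qquad T_i|_E=2P_i+Q_1,\\
(T_i+K_i)|_E=2(P_1+P_2+P_3)+Q_1+Q_2+Q_3\qquad(i=1,2).
\end{gathered}
\end{equation}
These conditions are combinatorial. To distinguish the embedded topology we use the following special case of \cite[Proposition~1.1]{abst}.

\begin{prop}[\cite{abst}]\label{prop:abst}
For $i=1,2$, let $E_i$ be a smooth cubic with line section $H_i$, and let $\mcB_i$ be a quartic such that $\mcB_i|_{E_i}=2R_i$ with $R_i$ reduced. If a homeomorphism of $\PP^2$ maps $E_1$ onto $E_2$ and $\mcB_1$ onto $\mcB_2$, then the classes $R_i-2H_i\in\pic^0(E_i)$ have the same order.
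\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $\mcC$ be as above. The cubics $T_1K_1$ and $T_2K_2$ cut the same divisor on $E$, so $E$, $T_1K_1$ and $T_2K_2$ are three members of a pencil. By \eqref{eq:type}, each of them is smooth at the six base points, and any two have intersection number $2$ at $P_j$ and $1$ at $Q_j$. The line $L$ meets each of them at $Q_1,Q_2,Q_3$, hence transversally and nowhere else.

Therefore the singular points of $\mcC$ are three points $P_j$ of type $J_{10}$, three ordinary quadruple points $Q_j$, and the four nodes in $T_1\cap K_1$ and $T_2\cap K_2$. So the curves under consideration form one combinatorial type, and
\[
\tau(\mcC)=3\cdot10+3\cdot9+4=61=\tau(10,4).
\]

We have $R=\sum P_j+\sum Q_j$ and $(T_i+K_i+L)|_E=2R$. This proves (1). Moreover, $\ft(\mcC)$ is the class of $P_1+P_2+P_3-H$, which vanishes if and only if the $P_j$ are collinear. The line $L$ contains three base points, so it lies in a member of the pencil. Hence (2) follows from Proposition~\ref{prop:cubics}.

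We next show that both cases occur. Use the group law on a smooth cubic $E$ with a flex as origin. Fix a point $\varepsilon$ of order $2$ and a point $t\ne\varepsilon$ with $2t=0$. Choose a general point $P_1$, then a general point $Q_2$, and put
\[
P_2:=P_1+\varepsilon,\quad P_3:=t-P_1-P_2,\quad Q_1:=-2P_1,\quad Q_3:=-Q_1-Q_2 .
\]
Since $P_3-Q_1=t-\varepsilon\ne0$, the six points are distinct. By Abel's theorem there are unique lines $L,T_i$ and conics $K_i$ satisfying \eqref{eq:type}, and $\ft(\mcC)=0$ if and only if $t=0$.

If $K_i$ were a union of lines, one of them would cut either $Q_2+Q_3+P_j$ or $Q_2+P_j+P_k$ on $E$, for some $j,k$. The first is impossible because $P_j\ne Q_1$, and the second because $Q_2$ is general. So $K_i$ is smooth. As $Q_2$ varies, $K_1$ moves in the pencil of conics tangent to $E$ at $P_2$ and $P_3$. The base points $P_2,P_3$ of this pencil are not on $T_1$, so its general member is transversal to $T_1$. The same argument applies to $K_2$ and $T_2$. Taking $t=0$ and $t\notin\{0,\varepsilon\}$, we get curves of both kinds.

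Finally, let $h$ be a homeomorphism of $\PP^2$ mapping a curve $\mcC$ of this type onto another one $\mcC'$. It preserves the degrees of the components and the topological types of the singular points. Now $L$ is the only line containing no point of type $J_{10}$, and $T_i$ is the only line meeting $K_i$ in a node. Hence $h(E)=E'$ and $h(T_1+K_1+L)=T'_i+K'_i+L'$ for some $i$. By Proposition~\ref{prop:abst}, the classes $\ft(\mcC)$ and $\ft(\mcC')$ have the same order. This completes the proof of (3).
\end{proof}

\section{Curves of small degree or small multiplicity}\label{sec:small}

In this section all singular points are ordinary of multiplicity at most $4$.

Let $\theta$ be a primitive derivation of degree $r$ tangent to $\mcC$. It vanishes at every singular point $P$ of $\mcC$. If $P$ has multiplicity at least $3$, then the linear part of $\theta$ at $P$ preserves three distinct lines, so it is a scalar. We call such a point \emph{radial} if this scalar is not zero. Otherwise $P$ is a zero of $\theta$ of length at least $4$. If $\ell=0$ is a line through a radial point $P$, then the binary form $\theta(\ell)|_{\ell=0}$, which has degree $r$, vanishes to order at least $2$ at $P$.

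\begin{lem}\label{lem:deg1}
If a primitive derivation of degree $1$ is tangent to $\mcC$, then $\deg\mcC\le3$.
\end{lem}

\begin{proof}
Let $\theta$ be the derivation. Its zero scheme has length $3$, so a point $P$ of multiplicity at least $3$ would be radial. Then $\theta$ would be tangent to all lines through $P$. Hence $\widehat\theta$ would be a linear form times $\widehat{\partial}_P$, where $\partial_P$ is the constant derivation corresponding to $P$. This contradicts primitivity. So $\mcC$ has at most nodes, and Theorem~\ref{thm:dser} gives $1\ge\deg\mcC-2$.
\end{proof}

\begin{lem}\label{lem:deg2}
Assume that $d:=\deg\mcC\ge7$, $\tau(\mcC)\ge27$ and $\mdr(\mcC)=2$. Then $\mcC$ has four singular points such that each component of $\mcC$ is either a conic through all four of them or a line through two of them. At least one component is a conic.
\end{lem}

\begin{proof}
Let $\theta\notin S\eu$ be a derivation of degree $2$ tangent to $\mcC$, and write $\theta\equiv g\theta'$ as in \eqref{eq:factor}. If $\deg g=2$, then $\mcC$ contains at least five concurrent lines, which is excluded. If $\deg g=1$, then $\theta'$ is tangent to a subcurve of degree at least $6$, contrary to Lemma~\ref{lem:deg1}. So $\theta$ is primitive, and its zero scheme has length $7$.

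At most one point of multiplicity at least $3$ is not radial. If there were at most one radial point, then we would have $\tau(\mcC)\le\max(9+6,\,9+9+2)<27$. So there are two radial points, and we take them to be $(1:0:0)$ and $(0:1:0)$.

The quadratic form $\theta(z)|_{z=0}$ has two double zeros, so it vanishes. After subtracting a multiple of $\eu$ we may assume $\theta(z)=0$. For every $c\in\CC$, the restriction of $\theta(x)=\theta(x-cz)$ to the line $x=cz$ is a multiple of $z^2$. Hence $\theta(x)$ does not depend on $y$. In the same way, $\theta(y)$ does not depend on $x$. In the affine chart $z=1$ we thus have
\[
\theta=a(x)\,\partial_x+b(y)\,\partial_y .
\]
Both $a$ and $b$ have degree exactly $2$, because up to sign their leading coefficients are the scalars at the two radial points.

Call a component $Z$ of $\mcC$ \emph{oblique} if it is not the line $z=0$ and is not contained in $a(x)b(y)=0$. There are at most five other components, all of them lines, so an oblique component exists. On its normalization $x$ and $y$ are non-constant, and
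\begin{equation}\label{eq:forms}
\frac{dx}{a(x)}=\frac{dy}{b(y)} .
\end{equation}
Comparing residues, we see that $a$ has a double root if and only if $b$ has one.

Suppose that both have a double root. After affine changes of $x$ and $y$ we have $a=x^2$ and $b=y^2$, and each oblique component has an equation $1/x-1/y=c$. These curves have degree at most $2$ and share their tangent line at the origin. So there is only one oblique component, and $d\le5$, a contradiction.

Hence $a$ and $b$ have simple roots. Choose M\"obius coordinates $s=s(x)$ and $t=t(y)$ sending these roots to $0$ and $\infty$. Comparing residues in \eqref{eq:forms}, we find that $\theta$ is proportional to $m\,s\partial_s+n\,t\partial_t$ for coprime non-zero integers $m,n$. After inverting $t$ and exchanging the variables if necessary, we have $0<m\le n$. Each oblique component then has an equation $t^m=cs^n$ with $c\ne0$. Note that $(s,t)=(0,0)$ and $(s,t)=(\infty,\infty)$ are points of the affine $(x,y)$-plane.

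Suppose that $m<n$. Since $\mcC$ is smooth or ordinary at $(s,t)=(0,0)$, we have $m=1$, and there is only one oblique component. The lines $t=0$ and $t=\infty$ are tangent to it, so they are not components of $\mcC$. A general line $x=c$ therefore meets $\mcC$ in a single affine point, transversally. So $(0:1:0)$ has multiplicity $d-1\ge6$, a contradiction.

Thus $m=n=1$. The curves $t=cs$ form the pencil of conics through the four points $(1:0:0)$, $(0:1:0)$, $(s,t)=(0,0)$ and $(s,t)=(\infty,\infty)$. Each component of $\mcC$ is a smooth conic of this pencil or one of the six lines joining two base points. As $d\geq7$, some component is a conic. The multiplicities of $\mcC$ at the four points add up to $2d\ge14$, so each is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $r:=\mdr(\mcC)$, so that $2r\le d-1$. Suppose that a curve $\mcC'$ with the same combinatorics is not free, and put $s:=\mdr(\mcC')$. By Subsection~\ref{subsec:sing} we have $\tau(\mcC')=\tau(\mcC)=\tau(d,r)$. Proposition~\ref{prop:criterion} gives $s<r$, and hence $d\ge2s+3$. Also $s\ge1$, since a curve with $s=0$ is a union of concurrent lines and is free.

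If there is no quadruple point, then Theorem~\ref{thm:dser} gives $2d/3-2\le s\le(d-3)/2$. So $d\le3$, a contradiction. This case is thus a direct consequence of \cite{dser}.

Now let $d\le8$, so that $s\in\{1,2\}$. If $s=1$, then $d\ge5$, and by Lemma~\ref{lem:deg1} a derivation of minimal degree is not primitive. By \eqref{eq:factor}, the curve $\mcC'$ consists of $d-1$ concurrent lines and one line missing their common point. Then $\tau(\mcC')=(d-2)^2+d-1=\tau(d,1)$, so $\mcC'$ is free, a contradiction.

If $s=2$, then $d\ge7$ and $\tau(\mcC')\ge\frac34(d-1)^2\ge27$. So Lemma~\ref{lem:deg2} applies to $\mcC'$. Its conclusion is combinatorial, and therefore holds for $\mcC$ as well. The four singular points of $\mcC$ obtained in this way lie on a smooth conic. They are the base points of a pencil of conics, and every component of $\mcC$ lies in a member of this pencil. Lemma~\ref{lem:pencil} gives $r\le2$, which contradicts $s<r$.
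\end{proof}

\end{document}
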